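\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}

\title[Full concentration and the limit profile]{Full concentration of mass and the limit profile for aggregation--diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlocal drift-diffusion equation; small diffusivity; non-radial solutions; limit profile}
\subjclass[2020]{35Q92; 35K55; 35B25; 35B40}

\begin{document}

\begin{abstract}
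We study the equation $u_t-\eps\Delta u=\nabla\cdot(u\nabla K*u)$ in $\R^d$ for kernels comparable to $|x|^k$ at the origin, $0<k<2$. Karch, Krawczyk and Lanar showed that radial, initially concentrated solutions keep a positive time-averaged mass in a ball of radius of order $\eps^{1/k}$. We remove the symmetry and the time average: such a ball carries a prescribed fraction $1-\delta$ of the mass at every time in $[T,\eps^{-N}]$. For attractive kernels no initial concentration is needed. We also identify the shape of the solution. Outside a countable set of times, every Dirac mass of a vanishing diffusion limit is resolved at the scale $\eps^{1/k}$ by one profile, which is determined by its mass.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aggregation-diffusion models}
The equation
\begin{equation}\label{eq:1}
u_t-\eps\Delta u=\nabla\cdot(u\nabla K*u),\qquad x\in\R^d,\ t>0,
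\end{equation}
governs a density of particles which diffuse and act on each other through a pair potential $K$. It appears in chemotaxis, in swarming, and as the mean-field limit of interacting Brownian particles; see the survey \cite{CCY}. We deal with kernels comparable to $|x|^k$ near the origin, where $k\in(0,2)$. Solutions are then global for $\eps>0$, and diffusion balances attraction at the length
\[
\ell=\eps^{1/k}.
\]

\subsection{Known results on concentration}
Karch, Krawczyk and Lanar \cite[Theorem 2.5]{KKL} proved that
\begin{equation}\label{eq:KKL}
\int_0^T\int_{B_{\nu\ell}}u_\eps(t,x)\,\d x\,\d t\ge C>0\qquad\text{for all small }\eps,
\end{equation}
provided that the initial datum is radial and has a small truncated moment. The case $k=1$ is due to Biler, Boritchev, Karch and Lauren\c cot \cite{BBKL21,BBKL22}. To our knowledge these are the strongest available results at the scale $\ell$. Their proofs use the symmetry in an essential way. They give no information at an individual time, and they do not say how much mass concentrates or what shape it takes.

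\subsection{Concentration of mass in this work}
We address these points in all dimensions and for all $k\in(0,2)$.
\begin{enumerate}
\item For the kernels of \cite{KKL} and without symmetry, a ball of radius $\nu\ell$ carries the fraction $1-\delta$ of the mass at every time $t\in[T,\eps^{-N}]$. For attractive kernels this holds for all data with a finite first moment (Theorem~\ref{thm:main}).
\item Under a mild additional regularity of $K$, and for arbitrary data, each atom of a limit $\eps\searrow0$ is a rescaled copy of a stationary profile $U_m$, except at countably many times (Theorem~\ref{thm:atoms}).
\item If moreover $K$ is attractive and the datum has compact support, then after a finite time the whole rescaled solution converges to $U_M$ in every $L^q$ (Theorem~\ref{thm:collapse}).
\end{enumerate}
We take from \cite{BBKL21,KKL} the idea of a truncated moment. Here the moment has high order, its center is optimized at each time, and its truncation radius shrinks from a macroscopic size down to $\ell$. The main step is to prove that this quantity is almost monotone.

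\subsection{Related work on the aggregation equation and on steady states}
For $\eps=0$, finite-time blowup and collapse to one Dirac mass were studied in \cite{BCL,CDFLS}. Wasserstein convergence rates as $\eps\searrow0$, for Lipschitz and semiconvex kernels, are given in \cite{LST}.

We need the uniqueness of the steady state for the kernel $|x|^k$. For $k\ge1$ it is a consequence of McCann's displacement convexity \cite{McC}. For $k<1$ and $d\ge2$ we have not found it in the literature: radial symmetry is known \cite{CHVY}, but the uniqueness theorems of \cite{CCH21,DYY} concern degenerate diffusion. We give a proof for all $k\in(0,2)$. It uses moving planes in the integral form of Chen, Li and Ou \cite{CLO}, and a transport comparison of free energies in the manner of Calvez, Carrillo and Hoffmann \cite{CC,CCH17,CCH21}. The one-dimensional step is their argument. For $d\ge2$ we use convexity in the logarithm of the radius.

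\subsection{Analogous phenomena in other models}
Theorem~\ref{thm:atoms} is a counterpart of the description of shocks by viscous profiles \cite{GX}. Local moments combined with a symmetrized weak formulation were used by Senba and Suzuki \cite{SS} to analyze collapse in the Keller--Segel system. Identifying a limit through compactness and a Liouville theorem is also a known scheme; see, e.g., \cite{MM}.

\section{Main results}

Let $d\ge1$. We denote by $u_\eps$ the solution of \eqref{eq:1} with an initial datum, independent of $\eps$, such that
\begin{equation}\label{eq:data}
0\le u_0\in L^1(\R^d)\cap L^\infty(\R^d),\qquad M=\int_{\R^d}u_0\,\d x>0 .
\end{equation}

\begin{assu}\label{ass:1}
The kernel $K\in C^2(\R^d\setminus\{0\})$ is radial, so that $\nabla K(x)=\psi(|x|)x$. There are $k\in(0,2)$, $r_0\in(0,1]$ and $c_1,K_1>0$ such that
\[
|\psi(r)|\le K_1r^{k-2}\quad\text{for }r>0,\qquad \psi(r)\ge c_1r^{k-2}\quad\text{for }0<r\le r_0 .
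\]
If $k>1$, then in addition $\nabla K$ is bounded and
\begin{equation}\label{eq:hess}
|D^2K(x)|\le K_1|x|^{k-2}\qquad\text{for }x\ne0 .
\end{equation}
\end{assu}

Every kernel admitted in \cite[Theorem 2.5]{KKL} satisfies Assumption~\ref{ass:1}; note that the eigenvalues of $D^2K$ are $\psi$ and $\Delta K-(d-1)\psi$. The force may be repulsive for $|x|>r_0$. We call $K$ \emph{attractive} if $\psi>0$ everywhere. The next condition is used only for the results on profiles.

\begin{assu}\label{ass:2}
Assumption~\ref{ass:1} holds, the bound \eqref{eq:hess} is valid also if $k\le1$, and the limit $c_0=\lim_{r\to0}r^{2-k}\psi(r)$ exists.
\end{assu}

\begin{ex}
The kernels $1-\exp(-|x|^k)$ with $k\in(0,2)$ and $|x|^k/k$ with $k\in(0,1]$ are attractive and satisfy Assumption~\ref{ass:2}.
\end{ex}

\begin{thm}[Concentration at every time]\label{thm:main}
Let Assumption~\ref{ass:1} hold, and let $\delta\in(0,1/2)$ and $N\ge1$. There are positive numbers $\mu,T,\nu,\eps^*$, depending only on $d,K,M,\delta,N$, with the following property. If
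\begin{equation}\label{eq:small}
\int_{\R^d}\min\{|x-x_0|^{2-k},1\}\,u_0(x)\,\d x\le\mu M\qquad\text{for some }x_0\in\R^d,
\end{equation}
then for every $\eps\in(0,\eps^*)$ and every $t\in[T,\eps^{-N}]$ there is $\xi\in\R^d$ such that
\begin{equation}\label{eq:main}
\int_{B_{\nu\eps^{1/k}}(\xi)}u_\eps(t,x)\,\d x\ge(1-\delta)M .
\end{equation}
If $u_0$ is even, one can take $\xi=0$.

If $K$ is attractive, condition \eqref{eq:small} can be replaced by $\int|x|u_0\,\d x<\infty$. In that case $T$ and $\eps^*$ depend also on this moment.
\end{thm}

\begin{cor}\label{cor:Lq}
In the setting of Theorem~\ref{thm:main}, for each $q\in[1,\infty)$ there are $c,C>0$ such that
\[
c\,\eps^{-\frac{d(q-1)}{kq}}\le\|u_\eps(t)\|_q\le C\eps^{-\frac{d(q-1)}{kq}}\qquad\text{for all }\eps<\eps^*,\ t\in[T,\eps^{-N}].
\]
\end{cor}

\begin{rem}
The weight in \eqref{eq:small} is comparable to the one in \cite{KKL}, and in both papers $\mu$ is a small constant which is not optimized. Integrating \eqref{eq:main} over $[T,T+1]$ for radial data, we recover \cite[Theorem 2.5]{KKL}. An upper restriction on $t$ is necessary: for fixed $\eps$ and kernels such as $1-e^{-|x|}$, solutions approach the heat kernel as $t\to\infty$ \cite{KS}.
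\end{rem}

Under Assumption~\ref{ass:2} we put $W(y)=c_0|y|^k/k$. A \emph{profile of mass} $m>0$ is a bounded continuous function $U\ge0$ with a finite second moment such that, for some constant $Z>0$,
\begin{equation}\label{eq:profile}
U=Z^{-1}e^{-W*U},\qquad\int_{\R^d}U\,\d y=m,\qquad\int_{\R^d}yU\,\d y=0 .
\end{equation}
There is exactly one such function, denoted by $U_m$. Uniqueness is Proposition~\ref{prop:unique}. Existence is known (cf.\ \cite{CDP}) and is also a by-product of the proof of Theorem~\ref{thm:collapse}. For example, $U_m(y)=\frac{m^2}4\cosh^{-2}(my/2)$ if $d=k=c_0=1$.

By Lemma~\ref{lem:macro} below, every sequence $\eps_j\to0$ has a subsequence along which $u_{\eps_j}(t)$ converges narrowly to a measure $\rho_t$, uniformly on bounded time intervals. We call $\rho$ a \emph{vanishing diffusion limit}. An atom $x_*$ of $\rho_{t_*}$ is called \emph{inherited} if
\[
\limsup_{t\nearrow t_*,\ x\to x_*}\rho_t(\{x\})=\rho_{t_*}(\{x_*\}),
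\]
that is, if it is not created by a collapse or a collision at the very time $t_*$.

\begin{thm}[Inner structure of atoms]\label{thm:atoms}
Let Assumption~\ref{ass:2} hold, let $u_0$ be any datum as in \eqref{eq:data}, and let $\rho$ be a vanishing diffusion limit along $\eps_j\to0$.
\begin{enumerate}
\item[(i)] If $x_*$ is an inherited atom of $\rho_{t_*}$ of mass $m$, then there are points $\xi_j\to x_*$ such that
\[
\eps_j^{d/k}\,u_{\eps_j}\big(t_*,\xi_j+\eps_j^{1/k}y\big)\to U_m(y)\qquad\text{locally uniformly in }y\in\R^d .
\]
\item[(ii)] For all $t$ outside a countable set, every atom of $\rho_t$ is inherited.
\end{enumerate}
\end{thm}

Since $U_m$ has the full mass of the atom, nothing is left at intermediate scales. In the setting of Theorem~\ref{thm:main}, the measure $\rho_t$ has an atom of mass at least $(1-\delta)M$ for every $t\ge T$, so the two theorems can be combined. We make no claim about the shape of atoms which are not inherited.

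\begin{thm}[Total collapse]\label{thm:collapse}
Let $K$ be attractive and satisfy Assumption~\ref{ass:2}, and let $u_0$ have compact support. There is $T_*<\infty$ such that for all $T>T_*$, $N\ge1$ and $q\in[1,\infty]$,
\[
\lim_{\eps\searrow0}\ \sup_{T\le t\le\eps^{-N}}\ \inf_{\xi\in\R^d}\big\|\eps^{d/k}u_\eps(t,\xi+\eps^{1/k}\,\cdot\,)-U_M\big\|_q=0 .
\]
In particular, $\eps^{\frac dk(1-\frac1q)}\|u_\eps(t)\|_q\to\|U_M\|_q$ uniformly for these $t$.
\end{thm}

\subsection*{Notation}
We write $B_r(\xi)$ for an open ball, $B_r=B_r(0)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\bar k=\max\{k,1\}$. Along a sequence $\eps_j$ we use $u_j=u_{\eps_j}$ and $\ell_j=\eps_j^{1/k}$. Integrals without a domain are over the whole space. We fix a smooth, radially nonincreasing function $\theta$, equal to $1$ on $B_3$ and supported in $B_4$. The constants $c,C>0$ may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

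\section{Well-posedness and compactness}

\subsection{Existence and upper estimates}
We quote the following from \cite[Proposition 3.1, Lemmas 3.6 and 3.7]{KKL}.

\begin{prop}\label{prop:exist}
Under Assumption~\ref{ass:1} and \eqref{eq:data}, equation \eqref{eq:1} has a unique global solution $u_\eps$ which belongs to $C([0,\infty);L^1\cap L^q)$ for all $q<\infty$. It is nonnegative, has mass $M$, and lies in $C((0,\infty);W^{2,q})\cap C^1((0,\infty);L^q)$ for $1<q<\infty$. Moreover,
\begin{equation}\label{eq:Lq}
\|u_\eps(t)\|_q\le C(q,d,K,u_0)\,\ell^{-d(q-1)/q}\qquad\text{for }t\ge0,\ \eps\le1,\ q<\infty .
\end{equation}
\end{prop}

Let $\Phi\in C^2$ have bounded first and second derivatives, and let $\Phi u_0\in L^1$. Since $\nabla K$ is odd,
\begin{equation}\label{eq:weak}
\frac{\d}{\d t}\int\Phi u\,\d x=\eps\int u\Delta\Phi\,\d x-\frac12\iint\Gamma_\Phi(x,y)u(x)u(y)\,\d x\,\d y,
\end{equation}
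where $\Gamma_\Phi(x,y)=(\nabla\Phi(x)-\nabla\Phi(y))\cdot\nabla K(x-y)$. The function $\Gamma_\Phi$ is bounded and continuous, because $\min\{|z|,1\}|\nabla K(z)|$ is bounded and tends to zero at $z=0$. If $\Phi$ is convex and $K$ is attractive, then $\Gamma_\Phi\ge0$.

The rescaled forces $F_r(z)=r^{1-k}\nabla K(rz)$ satisfy, uniformly in $r>0$,
\begin{equation}\label{eq:Fr}
|F_r(z)|\le K_1|z|^{k-1},\qquad |F_r(z)-F_r(z')|\le C|z-z'|^{k-1}\ \ \text{if }k>1 .
\end{equation}
The second bound follows from \eqref{eq:hess} if $|z-z'|\le|z|/2$, and from the first bound otherwise.

\subsection{Compactness at two scales}

\begin{lem}\label{lem:macro}
Every sequence $\eps_j\to0$ has a subsequence such that $u_j(t)\to\rho_t$ narrowly, uniformly on bounded time intervals. The curve $\rho$ is narrowly continuous and satisfies \eqref{eq:weak} with $\eps=0$ for $\Phi\in C_c^2$.
\end{lem}

\begin{proof}
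For $\Phi=\theta(\cdot/R)$ with $R\ge1$, the right-hand side of \eqref{eq:weak} is $O(1/R)$. This gives tightness on bounded time intervals. For each $\Phi\in C_c^2$ the functions $t\mapsto\int\Phi u_j$ are uniformly Lipschitz. We apply the Arzel\`a--Ascoli theorem and pass to the limit, using the continuity of $\Gamma_\Phi$.
\end{proof}

\begin{lem}\label{lem:micro}
Let Assumption~\ref{ass:2} hold and let $t_0>0$. For some $\alpha>0$, the functions $\ell^du_\eps(t,\ell\,\cdot)$ are bounded in $C^\alpha(\R^d)$, uniformly for $t\ge t_0$ and small $\eps$.

Let $\eps_j\to0$, $t_j\ge t_0$ and $\xi_j\in\R^d$. There are curves $\gamma_j$ with $\gamma_j(0)=\xi_j$ and $\gamma_j(s)-\xi_j\to0$ for each $s$, such that a subsequence of
\[
v_j(s,y)=\ell_j^d\,u_j\big(t_j+\ell_j^{2-k}s,\ \gamma_j(s)+\ell_jy\big)
\]
converges locally uniformly on $\R\times\R^d$. The limit $v$ has constant mass and is a weak solution of
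\begin{equation}\label{eq:v}
v_s=\Delta v+\nabla\cdot(vb),\qquad b(s,y)=\int\big(\nabla W(y-z)-\nabla W(-z)\big)v(s,z)\,\d z .
\end{equation}
\end{lem}

\begin{proof}
The field $\nabla K*u_j$ is continuous. By \eqref{eq:Lq} with large $q$, it is bounded by $C(1+\ell_j^{k-1})$. Peano's theorem gives a solution of
\[
\gamma_j'(s)=-\ell_j^{2-k}(\nabla K*u_j)\big(t_j+\ell_j^{2-k}s,\gamma_j(s)\big),\qquad\gamma_j(0)=\xi_j,
\]
and $|\gamma_j'|\le C(\ell_j^{2-k}+\ell_j)$. Then $v_j$ solves \eqref{eq:v} with $\nabla W$ replaced by $F_{\ell_j}$; call its drift $b_j$. By \eqref{eq:Lq}, $\|v_j(s)\|_q\le C_q$ for all $q<\infty$. Together with \eqref{eq:Fr} this gives $|b_j|\le C\langle y\rangle^{\bar k-1}$.

The interior estimates for parabolic equations with bounded coefficients \cite[Chapter III, \S\S8, 10]{LSU} now bound $v_j$ in a H\"older norm on every compact set. The bounds do not depend on $t_j$ or $\xi_j$. This proves the first claim and gives a convergent subsequence.

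We have $F_{\ell_j}\to\nabla W$ pointwise. By \eqref{eq:hess}, the region $|z|>R\ge2|y|$ contributes at most $CM|y|R^{k-2}$ to $b_j(s,y)$. Hence $b_j\to b$ by dominated convergence, and $v$ solves \eqref{eq:v}. Finally,
\begin{equation}\label{eq:locmass}
\Big|\frac{\d}{\d s}\int\theta(y/R)\,v\,\d y\Big|\le CR^{\bar k-2}\qquad\text{for }R\ge1,
\end{equation}
so the mass of $v$ is constant.
\end{proof}

\section{Concentration lemma}

Fix $N\ge1$ and an integer $n$ such that $k(n-1)\ge4$ and $n-1\ge2(N+1)$. Put $p=2n$, $\beta=1-k/2$, and
\[
\phi(y)=\frac{|y|^p}{1+|y|^p},\qquad X=\nabla\phi,\qquad w(y)=\min\{|y|^{p-2},|y|^{-p}\}.
\]
Then $|\Delta\phi|+|y\cdot X|\le Cw$. The following inequality takes the place of radial symmetry. It is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:coerc}
Let Assumption~\ref{ass:1} hold. There are $\mu_0\in(0,1/8]$ and $c,C>0$, depending only on $d,K,n$, with the following property. Let $0<r\le r_0$, and let $g$ be a probability density, belonging to $L^q$ for all $q<\infty$, such that $\int Xg=0$ and $\int\phi g\le\mu_0$. Then
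\[
Q(g):=\iint X(x)\cdot F_r(x-y)g(x)g(y)\,\d x\,\d y\ \ge\ c\Big(\int wg\Big)^{\frac n{n-1}}-Cr^{2n}.
\]
\end{lem}

We work with $f=\zeta u_\eps$ in one of two settings.
\begin{itemize}
\item \emph{Global:} Assumption~\ref{ass:1} holds and $\zeta\equiv1$.
\item \emph{Local:} Assumption~\ref{ass:2} holds and $\zeta=\theta((\cdot-x_*)/a)$, where $a\in(0,1]$ and $x_*\in\R^d$.
\end{itemize}
Concentration is measured by the continuous function
\[
I(t,r)=\min_{\xi\in\R^d}\int\phi\Big(\frac{x-\xi}r\Big)f(t,x)\,\d x .
\]
If $f(t)\ne0$, the minimum is attained, because the integral is less than $\|f(t)\|_1$ and tends to $\|f(t)\|_1$ as $|\xi|\to\infty$. For a minimizer $\xi$ we call $B_r(\xi)$ an \emph{optimal ball}. Since $\phi\ge1/2$ outside $B_1$, an optimal ball satisfies
\begin{equation}\label{eq:cheb}
\int_{\R^d\setminus B_r(\xi)}f\le2I(t,r),\qquad\iint_{|x-y|>2r}f(x)f(y)\le4\|f\|_1I(t,r).
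\end{equation}

\begin{lem}[Concentration lemma]\label{lem:conc}
Let $m>0$, $R\ge1$, and
\[
R\ell\le\eps^{1/(k+2)}\le r_1\le r_0,\qquad\tau\ge r_1^\beta/\beta .
\]
Assume that $m/2\le\|f(t)\|_1\le2m$ on $[t_0,t_0+\tau]$. In the local setting assume also that $r_1\le a$ and $\int_{B_a(x_*)}u_\eps(t)\ge\frac34\|f(t)\|_1$ on this interval. Then
\begin{equation}\label{eq:conc}
I(t_0+\tau,R\ell)\le I(t_0,r_1)+C_*\big(r_1^\beta+R^{-4}+\tau\eps^{N+1}\big)+\Lambda\tau,
\end{equation}
provided that the right-hand side is less than $\mu_0m/2$. Here $C_*=C_*(d,K,n,m)$. In the global setting $\Lambda=0$, and in the local one $\Lambda=\Lambda(d,K,n,M,a)$.
\end{lem}

\begin{proof}
Let $r(t)\in(0,r_1]$ be continuous and piecewise $C^1$. We first show that, at every time when $I(t,r(t))\le\mu_0m/2$, the upper right Dini derivative satisfies
\begin{equation}\label{eq:mono}
\frac{\d^+}{\d t}I(t,r(t))\le Cr^{k-2}\big(\eps r^{-k}+|r'|r^{1-k}+r^2\big)^n+\Lambda .
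\end{equation}

\emph{Step 1. The main terms.} At such a time let $\xi$ be a minimizer. Put $\Phi=\phi((\cdot-\xi)/r)$, $m_t=\|f(t)\|_1$ and $g(y)=m_t^{-1}r^df(t,\xi+ry)$. Then $\int\phi g\le\mu_0$, and minimality gives $\int Xg=0$. The Dini derivative is at most the derivative of $\int\Phi f$ with $\xi$ frozen. By \eqref{eq:weak}, the latter equals
\[
m_tr^{k-2}\Big[\int\big(\eps r^{-k}\Delta\phi-r'r^{1-k}\,y\cdot X\big)g\,\d y-m_tQ(g)\Big]+\mathcal E,
\]
where $\mathcal E$ collects the terms caused by the cutoff, so that $\mathcal E=0$ if $\zeta\equiv1$. With $Y=\int wg$ and $\sigma=\eps r^{-k}+|r'|r^{1-k}$, Lemma~\ref{lem:coerc} and Young's inequality bound the bracket by
\[
C\sigma Y-cY^{n/(n-1)}+Cr^{2n}\le C(\sigma^n+r^{2n}).
\]

\emph{Step 2. The cutoff terms.} In the local setting,
\begin{gather*}
\mathcal E=\eps\int(2\nabla\Phi\cdot\nabla\zeta+\Phi\Delta\zeta)u-\iint V(x,y)\cdot\nabla K(x-y)u(x)u(y),\\
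V(x,y)=\Phi(x)\nabla\zeta(x)+(1-\zeta(y))\zeta(x)\nabla\Phi(x).
\end{gather*}
By \eqref{eq:cheb}, the ball $B_r(\xi)$ carries at least $3/4$ of the mass of $f$, so it meets $B_a(x_*)$. Hence $\zeta=1$ on $B_a(\xi)$. Moreover, uniformly in $r$,
\begin{equation}\label{eq:Phi}
|\Phi(x)|+|x-\xi||\nabla\Phi(x)|+|x-\xi|^2|D^2\Phi(x)|\le C .
\end{equation}
In the rest of this step, constants may depend on $a$ and $M$ but not on $r$ or $\eps$. The first integral in $\mathcal E$ is bounded by \eqref{eq:Phi}.

On the set $\{|x-y|\le a/4\}$, the field $V$ vanishes when $|x-\xi|\le3a/4$. It is therefore Lipschitz on this set. After symmetrization, the integrand $\frac12(V(x,y)-V(y,x))\cdot\nabla K(x-y)$ is bounded.

On the set $\{|x-y|>a/4\}$, the force $\nabla K(x-y)$ is bounded, which controls the term with $\Phi\nabla\zeta$. Since $\int\zeta u\nabla\Phi=0$, the remaining term is the integral against $u(x)u(y)$ of
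\[
(1-\zeta(y))\zeta(x)\nabla\Phi(x)\cdot\big[\mathbf 1_{\{|x-y|>a/4\}}\nabla K(x-y)-\nabla K(\xi-y)\big].
\]
Only $|y-\xi|\ge a$ contributes. If $|x-\xi|\le a/2$, the bracket is $O(|x-\xi|)$ by \eqref{eq:hess}. Otherwise both the bracket and $\nabla\Phi(x)$ are bounded. In view of \eqref{eq:Phi} we obtain $|\mathcal E|\le\Lambda$, and \eqref{eq:mono} follows.

\emph{Step 3. The choice of the radius.} Let $r$ decrease from $r_1$ to $R\ell$ according to
\[
r'=-r^{k-1}\omega(r),\qquad\omega(r)=\eps r^{-k}+r^\beta .
\]
This takes a time at most $\int_0^{r_1}r^{1-k-\beta}\,\d r=r_1^\beta/\beta\le\tau$. We spend the remaining time in a pause at the radius $r_2=\eps^{1/(k+2)}$.

During the motion, the first term in \eqref{eq:mono} is at most $Cr^{k-2}\omega^n$. Its time integral is
\[
C\int_{R\ell}^{r_1}\omega(r)^{n-1}\frac{\d r}r\le C\big(R^{-k(n-1)}+r_1^{\beta(n-1)}\big)\le C\big(R^{-4}+r_1^\beta\big).
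\]
During the pause we have $\eps r_2^{-k}=r_2^2$, so this term is at most $Cr_2^{2(n-1)}\le C\eps^{N+1}$. Thus $I(t,r(t))$ is bounded by the right-hand side of \eqref{eq:conc} for as long as it stays below $\mu_0m/2$. By continuity it never reaches that level.
\end{proof}

We now apply the local version, with $N=1$, near an atom. We write $I_j$ for the function $I$ built from $\zeta u_j$.

\begin{cor}\label{cor:local}
Let $\rho$ be as in Theorem~\ref{thm:atoms}, and let $m=\rho_{t_*}(\{x_*\})>0$. Fix $\delta_0>0$ and $R_0\ge1$ with $7\delta_0+2C_*R_0^{-4}<\mu_0m/2$. For every $\delta\in(0,\delta_0]$ and every sufficiently small $a$, there is an interval $J=[t_*-\tau_*,t_*+\tau_*]$, $\tau_*>0$, with the following properties.
\begin{enumerate}
\item[(a)] For large $j$ and all $t\in J$, we have $m-\delta\le\int_{B_a(x_*)}u_j(t)\le\int\zeta u_j(t)\le m+\delta$.
\item[(b)] Suppose that $t_0\in J$ and that $\rho_{t_0}$ has an atom of mass at least $m-\delta$ in $B_a(x_*)$. Then for all $t_1>t_0$ in $J$ and all $R\ge R_0$,
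\[
\limsup_{j\to\infty}\ \sup_{t\in J,\ t\ge t_1}I_j(t,R\ell_j)\le3\delta+C_*R^{-4}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Take $a$ so small that $\int\zeta\,\d\rho_{t_*}<m+\delta$. By Lemma~\ref{lem:macro}, (a) holds for small $\tau_*$. We may also require $2\Lambda\tau_*\le\delta$. In (b), testing with the position of the atom gives $\limsup_jI_j(t_0,r_1)\le2\delta$ for each $r_1>0$. Apply Lemma~\ref{lem:conc} with a small fixed $r_1$, let $j\to\infty$, and then let $r_1\to0$.
\end{proof}

\section{The limit profile}

The free energy of the limit equation is
\[
\F(U)=\int U\log U+H(U),\qquad H(U)=\frac12\iint W(y-z)U(y)U(z).
\]

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
For each $m>0$ there is at most one profile of mass $m$.
\end{prop}

\begin{proof}
For a profile $U$ we have $W*U\in C^1$ and $W*U\asymp\langle y\rangle^k$. Hence $U$ is positive, has all moments, and satisfies $\nabla U=-U\nabla W*U$.

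\emph{Step 1. Every profile is radial.} Fix a unit vector $e$. For $\sigma\ge0$ let $\Sigma_\sigma=\{y\cdot e>\sigma\}$, let $y^\sigma$ be the reflection of $y$ in $\partial\Sigma_\sigma$, and put $U^\sigma(y)=U(y^\sigma)$. By \eqref{eq:profile}, for $y\in\Sigma_\sigma$,
\begin{equation}\label{eq:reflect}
\log\frac{U^\sigma(y)}{U(y)}=\int_{\Sigma_\sigma}\big(W(y^\sigma-z)-W(y-z)\big)\big(U^\sigma(z)-U(z)\big)\,\d z .
\end{equation}
The kernel in this formula is positive and at most $C\langle y\rangle^k\langle z\rangle^k$. Let $\Omega_\sigma=\{y\in\Sigma_\sigma:U>U^\sigma\}$. Since $U-U^\sigma\le U\log(U/U^\sigma)$, we get
\[
\int_{\Omega_\sigma}\langle y\rangle^k(U-U^\sigma)\le C\int_{\Omega_\sigma}\langle y\rangle^{2k}U\cdot\int_{\Omega_\sigma}\langle z\rangle^k(U-U^\sigma).
\]
So the open set $\Omega_\sigma$ is empty whenever $C\int_{\Omega_\sigma}\langle y\rangle^{2k}U<1$, and in particular for large $\sigma$.

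Let $\sigma_0\ge0$ be the least number such that $\Omega_\sigma=\emptyset$ for all $\sigma\ge\sigma_0$. Suppose that $\sigma_0>0$. Then $U^{\sigma_0}\not\equiv U$, because the center of mass is $0$. By \eqref{eq:reflect}, $U^{\sigma_0}>U$ in $\Sigma_{\sigma_0}$. Hence $\mathbf 1_{\Omega_\sigma}\to0$ a.e.\ as $\sigma\nearrow\sigma_0$, and $\Omega_\sigma$ is empty for $\sigma$ close to $\sigma_0$. This contradiction shows that $\sigma_0=0$. Since $e$ is arbitrary, $U$ is radial.

\emph{Step 2. Transport.} Let $U$ and $\tilde U$ be two profiles of mass $m$. Define $\lambda\in C^1(0,\infty)$ by $\int_{B_{re^{\lambda(r)}}}\tilde U=\int_{B_r}U$. The function $\lambda$ is bounded near $0$, since both profiles are positive and continuous. It is bounded at infinity, since for both of them the logarithm of the mass outside $B_r$ is comparable to $-r^k$. The map $\mathcal T(y)=e^{\lambda(|y|)}y$ pushes $U$ forward to $\tilde U$, and with $r=|y|$,
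\[
\det D\mathcal T=e^{d\lambda}(1+r\lambda')=U/(\tilde U\circ\mathcal T).
\]
Thus $\log\det D\mathcal T=O(\langle y\rangle^k)$ and
\begin{equation}\label{eq:diff}
\F(\tilde U)-\F(U)=-\int U\log\det D\mathcal T+H(\tilde U)-H(U).
\end{equation}
We show that this is nonnegative, and zero only if $\mathcal T$ is the identity. Exchanging $U$ and $\tilde U$ then completes the proof.

\emph{Step 3. The case $d=1$} (cf.\ \cite{CCH17}). We have
\[
U(x)=\iint_{y<x<z}W'(z-y)U(y)U(z)\,\d y\,\d z,
\]
because both sides have the derivative $-U\,W'*U$ and vanish at $-\infty$. Let $A$ be the mean of $\mathcal T'$ on $[y,z]$. By $A^k-1\ge k\log A$ and Jensen's inequality,
\[
W(\mathcal Tz-\mathcal Ty)-W(z-y)=(A^k-1)W(z-y)\ge W'(z-y)\int_y^z\log\mathcal T'\,\d x .
\]
Integration over $y<z$ gives $H(\tilde U)-H(U)\ge\int U\log\mathcal T'$. Equality requires $A\equiv1$.

\emph{Step 4. The case $d\ge2$.} Let $h(t)$ be the mean of $W(y-z)$ over $|y|=e^t$ and $|z|=1$. We claim that $\log h$ is convex. Restrict $y$ to a two-dimensional subspace $P$. For fixed $z$, the function $\log|y-z|$ is subharmonic on $P$. Hence $|y|^\alpha W(y-z)$ is subharmonic on $P\setminus\{0\}$ for every $\alpha\in\R$, and its means over the circles $|y|=e^t$ are convex in $t$. Averaging over $z$, we find that $e^{\alpha t}h(t)$ is convex for every $\alpha$. This is equivalent to the claim.

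The mean of $W(y-z)$ over $|y|=e^t$ and $|z|=e^s$ equals $e^{ks}h(t-s)$. It is therefore convex in $(t,s)$, and it is differentiable for $t\ne s$. We bound it from below by its tangent plane, with the increments $\lambda(|y|)$ and $\lambda(|z|)$, and integrate. This gives
\[
H(\tilde U)-H(U)\ge\int\lambda\,y\cdot(\nabla W*U)\,U=-\int\lambda\,y\cdot\nabla U=\int(d\lambda+r\lambda')U .
\]
The integration by parts is legitimate because $\lambda$ is bounded and $r\lambda'>-1$. By \eqref{eq:diff},
\[
\F(\tilde U)-\F(U)\ge\int\big(r\lambda'-\log(1+r\lambda')\big)U\ge0 .
\]
If the left-hand side vanishes, $\lambda$ is constant. The same integration by parts gives $dm=kH(U)$, so \eqref{eq:diff} equals $(e^{k\lambda}-1-k\lambda)H(U)$. This forces $\lambda=0$.
\end{proof}

\subsection{A Liouville theorem}

\begin{prop}\label{prop:liouville}
Let $v$ be a limit from Lemma~\ref{lem:micro}, of mass $m>0$. Suppose that for some $C$ and $R_0$,
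\begin{equation}\label{eq:tail}
\iint_{|y-z|>2R}v(s,y)v(s,z)\,\d y\,\d z\le CR^{-4}\qquad\text{for all }s\in\R,\ R\ge R_0 .
\end{equation}
Then $v(0)$ is a translate of a profile of mass $m$.
\end{prop}

\begin{proof}
By \eqref{eq:tail}, the third moment of $v(s)$ about its center of mass is bounded uniformly in $s$. By \eqref{eq:locmass}, this center is locally bounded in $s$, and so is $\kappa(s)=(\nabla W*v(s))(0)$. Replacing $v(s,y)$ by $v(s,y+\int_0^s\kappa)$, we obtain a solution of
\[
v_s=\Delta v+\nabla\cdot(v\nabla W*v).
\]
Its center of mass is constant, and after a translation it is $0$. The functions $v(s)$ are then bounded in $C^\alpha$ and have bounded third moments. Consequently, they form a relatively compact set in $L^1\cap L^\infty$, and $\F$ is bounded and continuous on its closure.

The flux $v\nabla W*v$ is bounded in $L^2(\R^d)$, so $v\in L^2_{\rm loc}(\R;H^1)$. We test the equation with $\log(1+v/\eta)$, $\eta\searrow0$, and with truncations of $W*v$. The moment bound allows us to remove the regularizations, and we get the usual identity
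\[
\F(v(s_1))-\F(v(s_2))=\int_{s_1}^{s_2}\mathcal D(s)\,\d s,\qquad\mathcal D=\int\frac{|\nabla v+v\nabla W*v|^2}{v}\,\d y .
\]
Hence $\mathcal D\in L^1(\R)$, and there are $s_i^\pm\to\pm\infty$ with $\mathcal D(s_i^\pm)\to0$. We have $\|\nabla v+v\nabla W*v\|_1\le(m\mathcal D)^{1/2}$. Therefore any limit points $V^\pm$ of $v(s_i^\pm)$ satisfy $\nabla V^\pm+V^\pm\nabla W*V^\pm=0$, and they are profiles of mass $m$. By Proposition~\ref{prop:unique}, $V^+=V^-$. So $\F(v(s))$ is constant and $\mathcal D=0$ a.e. It follows that $v(s)=V^+$ for a.e.\ $s$, and by continuity for all $s$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Lemma~\ref{lem:conc} in the global setting with $m=M$. Put $\eta_0=\min\{\delta,\mu_0\}M/10$. Choose $r_1\le r_0$ and $R\ge1$ such that $C_*r_1^\beta\le\eta_0$ and $C_*R^{-4}\le\eta_0$. Suppose that
\begin{equation}\label{eq:start}
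I(t_0,r_1)\le\eta_0\qquad\text{for some }t_0\in[0,T_1],
\end{equation}
where $T_1$ is independent of $\eps$. Let $T=T_1+r_1^\beta/\beta$. For small $\eps$ and all $t\in[T,\eps^{-N}]$, the lemma with $\tau=t-t_0$ gives $I(t,R\ell)\le4\eta_0$. By \eqref{eq:cheb}, an optimal ball $B_{R\ell}(\xi)$ carries at least the mass $(1-\delta)M$. If $u_0$ is even, then so is $u_\eps(t)$. The ball $B_{R\ell}(-\xi)$ then also carries more than $M/2$, so the two balls meet and lie in $B_{2R\ell}$. We take $\nu=2R$. It remains to verify \eqref{eq:start}.

We have $\phi(x/r_1)\le r_1^{k-2}\min\{|x|^{2-k},1\}$. Thus \eqref{eq:small} with $\mu=r_1^{2-k}\eta_0/M$ gives \eqref{eq:start} with $t_0=T_1=0$.

Now let $K$ be attractive and let $u_0$ have a finite first moment. Take $\Phi=\langle x\rangle$ in \eqref{eq:weak}, and put $A=\int\Phi u_0+dM$. If $\eps T_1\le1$, then
\[
\sup_{t\le T_1}\int\Phi u(t)\le A,\qquad\int_0^{T_1}\!\!\iint\Gamma_\Phi\,u(x)u(y)\,\d x\,\d y\,\d t\le2A .
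\]
The function $\Gamma_\Phi$ is continuous, and it is positive off the diagonal. By compactness of $\{\Phi\le1/\eta\}$, for each $\eta>0$ there is $C_\eta$ such that
\[
\phi\Big(\frac{x-y}{r_1}\Big)\le\eta+\eta\big(\Phi(x)+\Phi(y)\big)+C_\eta\Gamma_\Phi(x,y).
\]
Averaging over the centers $\xi=y$ gives $MI(t,r_1)\le\iint\phi((x-y)/r_1)u(x)u(y)$. Hence
\[
\frac1{T_1}\int_0^{T_1}I(t,r_1)\,\d t\le\eta(M+2A)+\frac{2C_\eta A}{MT_1}.
\]
Choosing first $\eta$ small and then $T_1$ large, we obtain \eqref{eq:start}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lq}]
The upper bound is \eqref{eq:Lq}. The lower bound follows from \eqref{eq:main} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
(i) Since the atom is inherited, part (b) of Corollary~\ref{cor:local} applies with some $t_0<t_*$, for every admissible pair $(\delta,a)$. Its estimate thus holds on a neighborhood of $t_*$. By \eqref{eq:cheb}, for $R\ge R_0$ an optimal ball of radius $R\ell_j$ at the time $t_*$ carries a mass of $\zeta u_j$ which is at least
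\begin{equation}\label{eq:ballmass}
m-7\delta-2C_*R^{-4}-o(1)>\tfrac34m .
\end{equation}

Fix one admissible pair $(\delta_0,a_0)$, with the cutoff $\zeta_0$, and let $B_{R_0\ell_j}(\xi_j)$ be a corresponding optimal ball. Consider any other admissible pair with $a\le a_0$, so that $\zeta\le\zeta_0$. The total mass of $\zeta_0u_j$ is at most $5m/4$. So for large $j$, the ball in \eqref{eq:ballmass} meets $B_{R_0\ell_j}(\xi_j)$ and lies in $B_{3R\ell_j}(\xi_j)$. It also meets the support of $\zeta$. Since $a$ can be arbitrarily small, $\xi_j\to x_*$.

Let $v$ be any limit given by Lemma~\ref{lem:micro} for $t_j=t_*$ and these $\xi_j$. Letting $\delta\to0$ and $R\to\infty$ in \eqref{eq:ballmass}, we find $\int v(0)\ge m$. On the other hand, $\int v(0)\le m+\delta$ for every $\delta$, by (a). So $v$ has mass $m$.

For fixed $s$ we have $\gamma_j(s)\to x_*$. Hence, for large $j$, the cutoff $\zeta$ equals $1$ on any given bounded set of the variable $y$. By (b), \eqref{eq:cheb} and Fatou's lemma, the integral in \eqref{eq:tail} is at most $4(m+\delta)(3\delta+C_*R^{-4})$. The numbers $C_*$ and $R_0$ do not depend on $\delta$, so \eqref{eq:tail} holds. Proposition~\ref{prop:liouville} gives $v(0)=U_m(\cdot-y_0)$.

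The ball $B_{R_0}$ carries at least $3m/4$ of the mass of $v(0)$. Thus $|y_0|\le C$, with $C$ independent of the subsequence. We replace $\xi_j$ by $\xi_j+\ell_jy_j$, where $|y_j|\le C$ minimizes the distance between $v_j(0,\cdot+y_j)$ and $U_m$ in a metric of locally uniform convergence. Then the whole sequence converges.

(ii) By narrow continuity, $\rho_t(\{x\})$ is upper semicontinuous in $(t,x)$. So the exceptional set is the union over $\eta=1,\frac12,\frac13,\dots$ of the sets $\mathcal S_\eta$ of times $t$ at which some $x$ satisfies
\begin{equation}\label{eq:defect}
\rho_t(\{x\})>\eta+\limsup_{t'\nearrow t,\ x'\to x}\rho_{t'}(\{x'\}).
\end{equation}
It suffices to show that $\mathcal S_\eta$ contains no strictly decreasing sequence, since such a subset of $[0,\infty)$ is countable.

Suppose that $t_i\searrow t_*$ strictly and that $(t_i,x_i)$ satisfy \eqref{eq:defect}. By tightness we may assume that $x_i\to x_*$. Then $m=\rho_{t_*}(\{x_*\})\ge\eta$. Apply Corollary~\ref{cor:local} with $9\delta<\eta$, $t_0=t_*$, and $R$ so large that $2C_*R^{-4}\le\delta$. For $t\in(t_*,t_*+\tau_*]$, the optimal balls carry at least the mass $m-8\delta-o(1)$, and they meet $B_a(x_*)$. Hence $\rho_t$ has an atom $x(t)\in\overline{B_a(x_*)}$ of mass at least $m-8\delta$. Also $\rho_t(\overline{B_a(x_*)})\le m+\delta$.

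Fix a large $i$, so that $t_i\in J$ and $x_i\in B_a(x_*)$. Any limit point of $x(t)$ as $t\nearrow t_i$ is an atom of $\rho_{t_i}$ of mass at least $m-8\delta$. It must be $x_i$, because $m-8\delta+\eta>m+\delta$. Now \eqref{eq:defect} gives $m+\delta>\eta+m-8\delta$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
\emph{Step 1. Collapse of the limit.} We may assume that $\int xu_0=0$ and that $u_0$ is supported in $B_D$. For fixed $\eps$ the drift is bounded, so all moments of $u_\eps$ are finite and \eqref{eq:weak} extends to polynomials. For even integers $i\ge2$, the convexity of $|x|^i$ gives
\[
\frac{\d}{\d t}\int|x|^iu_\eps\le\eps\,i(i+d-2)\int|x|^{i-2}u_\eps .
\]
By induction on $i$, the moments are bounded on bounded time intervals, uniformly in $\eps\le1$, and every vanishing diffusion limit satisfies $\int|x|^i\,\d\rho_t\le MD^i$. Hence $\rho_t$ is supported in $\overline{B_D}$, and its center of mass is $0$.

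Let $c_*=\inf_{0<r\le2D}r^{2-k}\psi(r)>0$. Suppose that $\rho_t$ is supported in $\overline{B_R}$ for all $t\ge t'$, where $R\le D$. Then $\psi(|x-y|)\ge c_*(2R)^{k-2}$ for distinct points of the support. By \eqref{eq:weak} with $\eps=0$ and $\Phi=|x|^i$,
\[
\frac{\d}{\d t}\int|x|^i\,\d\rho_t\le-i\,c_*(2R)^{k-2}M\int|x|^i\,\d\rho_t .
\]
We integrate, take the $i$-th root and let $i\to\infty$. This shows that the support lies in $\overline{B_{R/2}}$ for $t\ge t'+CR^{2-k}$, where $C=C(c_*,M)$. These waiting times are summable over $R=D,D/2,D/4,\dots$. So there is $T_*$ such that $\rho_{T_*}=M\delta_0$ for every vanishing diffusion limit. Therefore $u_\eps(T_*)\to M\delta_0$ narrowly as $\eps\searrow0$.

\emph{Step 2. Convergence to the profile.} In the global setting, Step 1 gives $I(T_*,r_1)\to0$ for each $r_1>0$. Fix $T'\in(T_*,T)$, and fix $R_0$ with $2C_*R_0^{-4}<\mu_0M/2$. We apply Lemma~\ref{lem:conc}, let $\eps\searrow0$, and then let $r_1\to0$. This yields
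\begin{equation}\label{eq:glob}
\limsup_{\eps\searrow0}\ \sup_{T'\le t\le2\eps^{-N}}I(t,R\ell)\le C_*R^{-4}\qquad\text{for all }R\ge R_0 .
\end{equation}
Take any $\eps_j\to0$ and $t_j\in[T,\eps_j^{-N}]$. Let $B_{R_0\ell_j}(\xi_j)$ be optimal balls at the times $t_j$, and let $v$ be a limit from Lemma~\ref{lem:micro}. Two balls which carry more than half of the mass must meet. So \eqref{eq:glob} and \eqref{eq:cheb} give $\int_{B_{3R}}v(0)\ge M-2C_*R^{-4}$, and $v$ has mass $M$. They also give \eqref{eq:tail}.

By Proposition~\ref{prop:liouville}, $v(0)$ is a translate of $U_M$. Since no mass is lost, $v_j(0)\to v(0)$ in $L^1$ along the subsequence. The uniform $C^\alpha$ bound upgrades this to convergence in $L^\infty$. As the sequences $\eps_j$ and $t_j$ were arbitrary, the theorem follows.
\end{proof}

\appendix

\section{Estimate of the interaction term}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:coerc}]
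Write $F=F_r$, $B=B_{1/2}$, $B'=B_{1/8}$, and let $\eta=\int_{\R^d\setminus B'}g\le C\mu_0$. We may assume that $\eta\le1/2$. The field $X$ is radial and points outwards, with
\[
|X(x)|\asymp\min\{|x|^{p-1},|x|^{-p-1}\},\qquad|DX(x)|\le C|X(x)|/|x| .
\]
A direct computation shows that the eigenvalues of $D^2\phi$ are comparable to $|x|^{p-2}$ in $B$. Hence, for $x,y\in B$,
\begin{equation}\label{eq:X}
\begin{split}
(X(x)-X(y))\cdot(x-y)&\ge c(|x|+|y|)^{p-2}|x-y|^2,\\
|X(x)-X(y)|&\le C(|x|+|y|)^{p-2}|x-y| .
\end{split}
\end{equation}
We use the four bounded quantities
\begin{align*}
G&=\iint_{B\times B}(|x|+|y|)^{p-2}|x-y|^kg(x)g(y),& E&=\int_B|x|^{p-2+\bar k}g,\\
S&=\int_{B^c}|x|^{k-p-2}g,& S_0&=\int_{B^c}|x|^{-p-1}g .
\end{align*}
Note that $S_0\le CS$ if $k\ge1$.

\emph{Step 1. The centering condition gives $E\le C(G+S_0)$.} Since $\int Xg=0$,
\[
X(y)\int_Bg=\int_B(X(y)-X(x))g(x)\,\d x-\int_{B^c}Xg .
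\]
By \eqref{eq:X}, for $y\in B$ this implies
\[
|y|^{p-1}\le C\int_B(|x|+|y|)^{p-2}|x-y|\,g(x)\,\d x+CS_0 .
\]
Multiply by $|y|^{\bar k-1}g(y)$ and integrate over $B$. If $k\le1$, use $|x-y|\le|x-y|^k$. If $k>1$, use $|y|^{k-1}|x-y|\le\kappa|y|^k+C_\kappa|x-y|^k$. The first of these two terms contributes at most $C\kappa E$, which is absorbed for small $\kappa$.

\emph{Step 2. We prove that}
\begin{equation}\label{eq:QGS}
Q\ge c(G+S)-Cr^p .
\end{equation}
The vector $F(z)$ is a multiple of $z$, with a factor at least $c_1|z|^{k-2}$ if $|z|\le L:=r_0/r$. Here $L\ge1$. Symmetrization and \eqref{eq:X} give
\begin{equation}\label{eq:good1}
\iint_{B\times B}X(x)\cdot F(x-y)g(x)g(y)\ge cG .
\end{equation}
For $x\in B^c$ and $y\in B'$ we have $x\cdot(x-y)\ge\frac34|x|^2$ and $\frac34|x|\le|x-y|\le\frac54|x|$. Therefore
\begin{equation}\label{eq:good2}
X(x)\cdot F(x-y)\ge c|x|^{k-p-2}-Cr^p\qquad\text{for }x\in B^c,\ y\in B' .
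\end{equation}
Indeed, for $|x|\le L/2$ the force is attractive. For $|x|>L/2$, both $|x|^{k-p-2}$ and the left-hand side are $O(r^p)$.

\emph{The case $k>1$.} We split $Q$ according to the position of $y$. The pairs in $B\times B$ and in $B^c\times B'$ contribute at least $c(G+S)-Cr^p$, by \eqref{eq:good1} and \eqref{eq:good2}. The pairs in $B^c\times(B\setminus B')$ contribute $O(\eta S)$. For $y\in B^c$, the condition $\int Xg=0$ allows us to replace $F(x-y)$ by $F(x-y)-F(-y)$. By \eqref{eq:Fr}, this part is bounded in absolute value by
\[
C\eta\int|X(x)||x|^{k-1}g\le C\eta(E+S)\le C\eta(G+S).
\]
For small $\mu_0$ we obtain \eqref{eq:QGS}.

\emph{The case $k\le1$.} Now we write $Q=\frac12\iint\Gamma\,g(x)g(y)$, where $\Gamma=(X(x)-X(y))\cdot F(x-y)$. If $|x|\ge|y|\ge1/8$, then
\begin{equation}\label{eq:far}
|\Gamma|\le C|y|^{k-p-2}.
\end{equation}
This follows from the bound on $DX$ if $|x-y|\le|y|/2$, and from the bound on $X$ otherwise. So the pairs in $B^c\times B^c$ contribute $O(\eta S)$. Next,
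\[
|\Gamma|\le C\big(|x|^{k-p-2}+|y|^{p-1}|x|^{k-1}\big)\qquad\text{for }x\in B^c,\ y\in B\setminus B' .
\]
For $|x|\le1$ this is a consequence of \eqref{eq:far}, and for $|x|>1$ of $|x-y|\ge|x|/2$. For $x\in B^c$ and $y\in B'$ we use \eqref{eq:good2} together with $|X(y)\cdot F(x-y)|\le C|y|^{p-1}|x|^{k-1}$. Adding these estimates and \eqref{eq:good1}, we get
\[
Q\ge c(G+S)-C\eta S-CS_1E-Cr^p,\qquad S_1=\int_{B^c}|x|^{k-1}g\le C\eta .
\]
The functions $|x|^{k-1}$ and $|x|^{-p-1}$ are both nonincreasing in $|x|$. Chebyshev's integral inequality therefore gives $S_1S_0\le S\int_{B^c}g\le\eta S$. By Step 1,
\[
S_1E\le CS_1(G+S_0)\le C\eta(G+S),
\]
and \eqref{eq:QGS} follows for small $\mu_0$.

\emph{Step 3. Interpolation.} By Jensen's inequality,
\[
\int wg\le E^{\frac{p-2}{p-2+\bar k}}+CS^{\frac p{p+2-k}} .
\]
Both exponents are at least $(p-2)/p$. If $k\ge1$, Step 1 gives $E\le C(G+S)$. If $k<1$, Jensen's inequality gives
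\[
S_0\le S^{\frac{p+1}{p+2-k}}\le CS^{\frac{p-1}p},\qquad\text{hence}\qquad E^{\frac{p-2}{p-1}}\le C(G+S)^{\frac{p-2}p}.
\]
In both cases $\int wg\le C(G+S)^{(p-2)/p}$. Since $p/(p-2)=n/(n-1)$, this and \eqref{eq:QGS} prove the lemma.
\end{proof}

\end{document}
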